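\documentclass[12pt, notitlepage]{amsart}
\usepackage{latexsym, amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Integral factorial ratios of height $2$]{Integral factorial ratios of height $2$: The families with three or more parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $a_1,\ldots,a_K$ and $b_1,\ldots,b_L$ be natural numbers with the same sum, no $a_i$ being equal to any $b_j$. We wish to know when
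$$
\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!}
$$
is an integer for every $n$. The difference $D=L-K$ is called the {\sl height}. In height $1$ the question was answered by Bober \cite{Bober}, using ideas of Rodriguez Villegas \cite{RV} and the work of Beukers and Heckman \cite{BH}. The answer consists of three families with two parameters and $52$ sporadic examples, all with $K+L\le 9$.

Height $2$ was taken up by Soundararajan. He proved in \cite{S1} that $K+L\le 80$, and that the solutions lie on finitely many subspaces of dimension at most $11$. Products of two ratios of height $1$ give obvious solutions, and the real problem is to describe the others, which are called {\sl irreducible}. In \cite{S2} he constructed more than fifty irreducible families with two parameters, and found all the infinite families for which a certain norm is close to its least possible limiting value. In this paper we determine all the families of height $2$ with three or more parameters, with no condition on the norm or on the number of factorials. This accounts for all but a vanishing proportion of the irreducible ratios of height $2$.

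We use the language of \cite{S1, S2}. A factorial ratio is recorded as the unordered {\sl list} $\fa=[a_1,\ldots,a_K,-b_1,\ldots,-b_L]$, which has sum zero and length $K+L$. Zeros and pairs of opposite entries are always deleted from a list, and $\fb+\fc$ denotes concatenation. Put $\psi(t)=\half-\{t\}$ for $t\notin\Z$ and $\psi(t)=0$ for $t\in\Z$, and let $\fa(t)$ be the sum of $\psi(at)$ over the entries $a$ of $\fa$. If $\fa$ has height $D$ then $\fa(0^+)=-D/2$, and Landau's criterion (see \cite[\S1]{S2}) says that $\fa$ is integral if and only if
\begin{equation}\label{landau}
|\fa(t)|\le D/2\qquad\text{for almost all } t.
\end{equation}
An integral list of height $2$ is {\sl reducible} if it is the sum of two integral lists of height $1$.

To state the classification, we write $u^*$ for the pair of entries $2u,-u$. Consider the following families, in which $a$, $b$, $c$ are integers of either sign:
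\begin{align*}
&[a,\ b,\ c,\ a-b-c,\ b-a-c,\ c-a-b], \tag{F1}\\
&[a^*,\ b^*,\ c,\ a-b-c,\ b-a-c,\ c-a-b], \tag{F2}\\
&[a^*,\ b,\ c,\ (a-b-c)^*,\ (b-a-c)^*,\ (c-a-b)^*], \tag{F3}\\[5pt]
&[a,\ b,\ c,\ -a-b,\ -a-c,\ -b-c,\ (a+b+c)^*], \tag{F4}\\
&[a^*,\ b,\ c,\ (-a-b)^*,\ (-a-c)^*,\ -b-c,\ a+b+c], \tag{F5}\\
&[a^*,\ b^*,\ c,\ -a-b,\ (-a-c)^*,\ (-b-c)^*,\ (a+b+c)^*], \tag{F6}\\
&[a^*,\ b^*,\ c^*,\ -a-b,\ -a-c,\ -b-c,\ a+b+c], \tag{F7}\\[5pt]
&[a+b,\ a-b,\ c+b,\ c-b,\ -a-c,\ -a,\ (-c)^*], \tag{F8}\\
&[a+b,\ a-b,\ (c+b)^*,\ (c-b)^*,\ (-a-c)^*,\ -a,\ -c], \tag{F9}\\
&[(a+b)^*,\ (a-b)^*,\ c+b,\ c-b,\ (-a-c)^*,\ (-a)^*,\ (-c)^*], \tag{F10}\\
&[(a+b)^*,\ (a-b)^*,\ (c+b)^*,\ (c-b)^*,\ -a-c,\ (-a)^*,\ -c]. \tag{F11}
\end{align*}

\begin{theorem}\label{thm1}
Outside finitely many subspaces of dimension at most $2$, every irreducible integral list of height $2$ belongs to one of the families {\rm (F1)--(F11)}. Conversely, every list of height $2$ in these families is integral, and it is irreducible provided $(a,b,c)$ avoids finitely many planes through the origin. None of the eleven families can be omitted.
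\end{theorem}

\begin{corollary}\label{cor}
The number of irreducible integral lists of height $2$ with entries in $[-X,X]$ has order of magnitude $X^3$. All but $O(X^2)$ of them belong to {\rm (F1)--(F11)}.
\end{corollary}

A family with $r$ parameters corresponds to a step function on the torus $(\R/\Z)^r$. The eleven families are translates of only three such functions, and to see this it is best to allow arbitrary translations from the start.

\begin{definition}
A {\sl form} on $(\R/\Z)^r$ is a map $u(x)=\bar u\cdot x+\alpha$ to $\R/\Z$, with $\alpha\in\R/\Z$ and with non-zero {\sl slope} $\bar u\in\Z^r$. A {\sl saw-tooth sum} is a function $F=\psi(u_1)+\cdots+\psi(u_k)$, considered up to sets of measure zero. Its {\sl rank} is the least dimension of the span of the $\bar u_i$ in such an expression. It is {\sl balanced} if $s(F)=\sum\bar u_i$ is zero.
\end{definition}

Note that $-s(F)$ is the gradient of $F$. Thus a balanced sum is a step function with values in a coset of $\Z$, and we denote by $\osc F$ the difference between its essential supremum and infimum. The basic example, which takes the values $\pm\half$, is
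$$
B(u,v)=\psi(u)+\psi(v)+\psi(-u-v).
$$

\begin{theorem}\label{thm2}
Let $F$ be a balanced saw-tooth sum of rank at least $3$. Then $\osc F\le 2$ if and only if either $F=B(u,v)+G$ with $\osc G\le 1$, or there are forms $a$, $b$, $c$ with linearly independent slopes such that $F$ is one of
\begin{align*}
\Theta_1&=\psi(a)+\psi(b)+\psi(c)+\psi(a-b-c)+\psi(b-a-c)+\psi(c-a-b),\\
\Theta_2&=\psi(a)+\psi(b)+\psi(c)-\psi(a+b)-\psi(a+c)-\psi(b+c)+\psi(a+b+c+\half),\\
\Theta_3&=\psi(a+b)+\psi(a-b)+\psi(c+b)+\psi(c-b)-\psi(a+c)-\psi(a)-\psi(c+\half).
\end{align*}
If the rank exceeds $3$, then it equals $4$ and $F=B(u,v)+B(u',v')$.
\end{theorem}

The mean square of $F$, which drives the arguments of \cite{BB, S1, S2}, does not characterize integrality in height $2$. We use instead two operations that lower the oscillation. One averages $F$ over a subtorus and takes the integer part, and the other restricts $F$ to a hypersurface along which it jumps. If the slopes are viewed as points in a projective space, then the first operation tells us what can lie on a line, and the second tells us which lines can pass through a point. What remains is an incidence problem in the spirit of the Sylvester--Gallai theorem, and this can be solved by hand.

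We do not classify all the two parameter families, or the sporadic examples, but we have one result on each. In height $2$ the lists of length $4$ are multinomial coefficients. For the next length, which includes many of the examples in \cite{S2}, every infinite family can be described. Call a three dimensional polyhedron {\sl hollow} if it has no lattice point in its interior. By \cite[Theorem 1 and Corollary 2]{AKW}, which builds on \cite{AWW, NZ}, every hollow lattice polytope in $\R^3$ is contained, after an affine automorphism of $\Z^3$, in one of fourteen maximal hollow lattice polyhedra. These are $[0,1]\times\R^2$, the prism $\{x,y\ge0,\ x+y\le2\}\times\R$, and twelve polytopes listed in \cite{AWW}.

\begin{theorem}\label{thm3}
Let $p_1,\ldots,p_6$ be lattice points in one of these fourteen polyhedra, not necessarily distinct and not all in a plane. Then every list $[a_1,\ldots,a_6]$ of height $2$ with $\sum a_i=0$ and $\sum a_ip_i=0$ is integral. All but finitely many integral lists of height $2$ and length $6$, with entries having greatest common divisor $1$, arise in this way.
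\end{theorem}

A reducible list of height $2$ has length at most $18$, and it has been expected that the same bound holds for all integral lists of height $2$ (see the discussion following Theorem 1.2 of \cite{S1}). This turns out to be false.

\begin{theorem}\label{thm4}
The following ratio, of height $2$ and length $20$, is an integer for all $n$:
$$
\frac{(96n)!\,(38n)!\,(36n)!\,(30n)!\,(24n)!\,(16n)!\,(5n)!\,(3n)!\,(2n)!}
{(72n)!\,(48n)!\,(32n)!\,(27n)!\,(19n)!\,(15n)!\,(12n)!\,(10n)!\,(8n)!\,(6n)!\,n!}.
$$
\end{theorem}

We close with some remarks on earlier work. Several of the eleven families are classical, and the point of Theorem \ref{thm1} is that there are no others. Thus (F6) is the Macdonald--Morris constant term for $BC_2$ (see \cite{FW}), and (F7) is the value of Dixon's sum. Gessel \cite{G} gives several three parameter families of height $2$. The connection between factorial ratios and polytopes without interior lattice points is due to Adolphson and Sperber \cite{AS} and Rodriguez Villegas \cite{RV2}, and Theorem \ref{thm3} combines their idea with \cite{AKW}. The passage from lists to subtori in Section 4 is a case of a theorem of Lawrence \cite{L}, and the resulting finiteness statement for factorial ratios is due to Bober \cite{Bober2}.

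\section{Toward the proof of Theorem \ref{thm2}}

\noindent Let $F=\sum\psi(u_i)$ be a saw-tooth sum on $T=(\R/\Z)^r$. It has mean zero. For a subspace $W$ of $\Q^r$, let $F_W$ be the sum of those $\psi(u_i)$ with $\bar u_i\in W$. This is the average of $F$ over the cosets of the connected subtorus $W^\perp$ annihilated by $W$, and so it depends only on the function $F$.

A {\sl point} of $F$ is a one dimensional subspace $P$ with $F_P\ne0$. A {\sl line} of $F$ is a two dimensional subspace containing at least two points. Thus $F$ is the orthogonal sum of the $F_P$, and its rank is the dimension of the span of its points. A point $P$ is {\sl simple} if $F_P=\psi(u)$ for some form $u$. The form $u$ is then unique, and we use it as a name for the point.

If $\ell$ generates $P\cap\Z^r$, then $F_P(x)=g(\ell\cdot x)$ for a function $g$ on $\R/\Z$. The function $g$ has at least one jump, and its jumps are integers. If $g$ jumps at $\theta$, we call $\{x:\ell\cdot x=\theta\}$ a {\sl wall} of $P$. It is a coset of a subtorus with character group $\Z^r/\Z\ell$, so we may speak of saw-tooth sums on it.

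We begin with the short relations among saw-tooth functions.

\begin{lemma}\label{ident}
Let $u_1,\ldots,u_k$ be forms in one variable, with $1\le k\le4$ and no two of them summing to zero. If $\sum\psi(u_i)=0$, then up to order they are
$$
(y,\ y+\half,\ -2y),\quad (y,\ y+\tfrac13,\ y+\tfrac23,\ -3y),\quad\text{or}\quad (y,\ y+\half,\ 2y+\half,\ -4y)
$$
for some form $y$.
\end{lemma}

\begin{proof}
Recall that $\sum_{j=0}^{q-1}\psi(y+j/q)=\psi(qy)$. Let $d$ be the least of the $|\bar u_i|$, and write the forms of slope $\pm d$ as $\epsilon_i(dx+\alpha_i)$ with $\epsilon_i=\pm1$. The $d$-th Fourier coefficient shows that the unit vectors $\epsilon_i\exp(2\pi\sqrt{-1}\,\alpha_i)$ have sum zero.

Suppose there are three of these vectors. Since all the slopes add up to zero, there is a fourth form, of slope $\pm3d$, and the three $\epsilon_i$ agree. The vectors form an equilateral triangle, and we obtain the second relation.

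Otherwise there are two or four vectors, and so two of them are opposite. The corresponding forms do not sum to zero, so they are $y$ and $y+\half$, and we may replace them by the single form $2y$. This rules out $k=2$, and gives the first relation if $k=3$. If $k=4$ we are left with a three term relation, which must be $(y',y'+\half,-2y')$. If $2y=-2y'$ then $y$ is opposite to $y'$ or to $y'+\half$, which is excluded. Hence $2y$ is $y'$ or $y'+\half$, and this gives the third relation.
\end{proof}

The next lemma is the first of our two operations.

\begin{lemma}\label{average}
Let $F$ be balanced with $\osc F\le D$, and let $W$ be a subspace that does not contain all the points of $F$. Then there is a balanced sum $G$ with $\osc G\le D-1$ such that either $F_W=G$, or $F_W=G+\psi(\sigma)$ for a form $\sigma$.
\end{lemma}

\begin{proof}
Choose $\kappa$ so that $F+\kappa$ takes values in $\{0,\ldots,D\}$. Let $H$ be a wall of a point outside $W$. It is transverse to $W^\perp$, and so projects onto $T/W^\perp$. The other walls meet $H$ in a null subset of $H$. Therefore almost every coset of $W^\perp$ crosses $H$ at a place lying on no other wall, and $F$ takes different values on two open subsets of such a coset. Averaging over the coset gives the strict inequalities
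$$
0<F_W+\kappa<D\qquad\text{almost everywhere}.
$$
If $s(F_W)=0$, we may thus take $G=F_W$. Otherwise $F_W+\kappa\equiv-\sigma \pmod 1$ for a form $\sigma$ of slope $s(F_W)$. Since $\psi(\sigma)=\{-\sigma\}-\half$, the balanced sum
$$
G=F_W-\psi(\sigma)=\lfloor F_W+\kappa\rfloor-\kappa+\half
$$
has oscillation at most $D-1$.
\end{proof}

As a first application we recover the infinite families of height $1$, with arbitrary translations allowed. The use of the mean square here follows \cite{S1}.

\begin{lemma}\label{one}
If $G$ is balanced, $\osc G\le1$, and $G$ has at least two points, then $G=B(u,v)$ for forms $u$, $v$ with independent slopes.
\end{lemma}

\begin{proof}
Lemma \ref{average}, with $W$ a point, shows that all the points are simple. If there are $m$ of them, then $m/12=\int G^2\le1/4$. Two independent slopes cannot add up to zero, so $m=3$. Equality in the bound for the mean square forces the values of $G$ to be $\pm\half$. Writing $G=\psi(u)+\psi(v)+\psi(w)\equiv\frac32-(u+v+w)\pmod 1$, we conclude that $u+v+w=0$.
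\end{proof}

We now come to the second operation. Let $P$ be a point on a line $L$. We call $P$ an {\sl end} of $L$ if $s(F_L)\notin P$. A point that is not an end of any line is called a {\sl hub}. We say that $L$ {\sl vanishes} on a wall $H$ of $P$ if the restriction of $F_L-F_P$ to $H$ is zero.

\begin{lemma}\label{wall}
Let $F$ be balanced with $\osc F\le2$, and let $P$ be a point.

{\rm (i)} If $P$ is a hub, then on each wall of $P$ at most one line through $P$ fails to vanish.

{\rm (ii)} If $P$ is not a hub, then it is an end of exactly three lines. On each wall of $P$, all the other lines through $P$ vanish, and the restriction of $F-F_P$ has the shape $B(u,v)$.
\end{lemma}

\begin{proof}
Let $f$ be the restriction of $F-F_P$ to the wall $H=\{\ell\cdot x=\theta\}$. It is a balanced sum on $H$. Away from the other walls, the values of $F$ on the two sides of $H$ are $f+g(\theta^-)$ and $f+g(\theta^+)$. The two constants differ by a non-zero integer, so $\osc f\le1$.

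The points of $f$ correspond to the lines $L$ through $P$ that do not vanish on $H$. The component of $f$ belonging to $L$ has total slope $s(F_L)$ modulo $P$, and this is non-zero exactly when $P$ is an end of $L$. By Lemma \ref{one}, either $f$ has at most one component, necessarily with total slope zero, or $f=B(u,v)$ has three components, each with non-zero slope. The first alternative holds if $P$ is a hub, and the second if it is not.
\end{proof}

\section{Proof of Theorem \ref{thm2}: Points and lines}

\noindent Until Section 3.4, let $F$ be a balanced sum of rank at least $3$ with $\osc F\le2$. We say that $F$ {\sl splits} if $F=B(u,v)+G$, where $u$ and $v$ are simple points of $F$ and $\osc G\le1$. We shall show that $F$ either splits or is one of the $\Theta_j$.

\begin{lemma}\label{lines}
Each line $L$ has one of the following types. In the first three, $u$ and $v$ are distinct simple points, and $w=-u-v$.
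\begin{itemize}
\item[(O)] $F_L=\psi(u)+\psi(v)$. The ends are $u$ and $v$.
\item[(B)] $F_L=\psi(u)+\psi(v)+\psi(w)$. There are no ends.
\item[(T)] $F_L=\psi(u)+\psi(v)+F_Z$, where $Z$ is a third point, called the {\sl centre}, and $F_Z=\psi(w)+\psi(\sigma)$ for some form $\sigma$. The ends are $u$ and $v$.
\item[(X)] $F_L=G+\psi(z)$, where $G\neq0$ is balanced with $\osc G\le 1$, and the simple point $z$ is not a point of $G$. The ends are the points of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{average} with $W=L$, and then Lemma \ref{one}. If $F_L=G$ we have type (B). Otherwise $F_L=G+\psi(\sigma)$ with $G\neq0$. If $\bar\sigma$ lies in no point of $G$, we have type (X). If it does, then $G$ has at least two points, and we may write $G=B(u,v)$ with $\bar\sigma$ proportional to $\bar w$. This is type (O) if $\sigma=-w$, and type (T) otherwise.
\end{proof}

\subsection{Rank at least $4$}
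Let $W$ be a three dimensional subspace spanned by points. By Lemmas \ref{average} and \ref{one}, $F_W=B(u,v)+\psi(\sigma)$ with $\bar u$, $\bar v$, $\bar\sigma$ independent. So $W$ contains exactly four points, three of which form a line of type (B). Consequently every line with more than two points has type (B), two such lines have no common point, and among any three independent points some two lie on such a line.

Partition the points into lines of type (B) and singletons. Three points taken from different classes can be neither collinear nor independent, so there are at most two classes. Hence the rank is $4$, and $F=B(u,v)+B(u',v')$ splits.

\subsection{Rank $3$, when there is a hub}
From now on the rank is $3$. Suppose that $Z$ lies on a line of type (B), or is the centre of a line of type (T). Let $u$ and $v$ be the other two points of the line, and put $w=-u-v$. Then $w$ is constant on each wall of $Z$, and the line vanishes on the wall precisely when $w=0$ there.

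If $Z=z$ is simple, then $w=z$ in type (B), while $\psi(w)+\psi(\sigma)+\psi(-z)=0$ in type (T). By Lemma \ref{ident}, the possibilities are
\begin{equation}\label{four}
w=z,\qquad w=2z,\qquad 2w=z,\qquad w=-z+\half.
\end{equation}
In the first two cases the line vanishes on all the walls of $z$. In the third it fails to vanish on some wall, and in the fourth it vanishes on none.

Now let $Z$ be a hub. Let $L_1,\ldots,L_t$ be the lines through $Z$ of type (B) or (T), with corresponding forms $u_i$, $v_i$, $w_i$. The only other possible lines through $Z$ have type (X) with $z=Z$, and for these $F_L-F_Z$ is balanced. Since $s(F)=0$, we obtain
\begin{equation}\label{slope}
\bar w_1+\cdots+\bar w_t=s(F_Z).
\end{equation}
Moreover, by Lemma \ref{wall},
\begin{equation}\label{atmost}
\text{on each wall of $Z$, at most one of the $w_i$ is non-zero.}
\end{equation}

\begin{lemma}\label{noX}
If there is a line of type {\rm (X)}, then $F$ splits.
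\end{lemma}

\begin{proof}
Such a line vanishes on no wall of $z$. This is clear if $G$ has one point, and if $G=B(u,v)$ it holds because $G$ takes the values $\pm\half$ on the wall. By Lemma \ref{wall}, $z$ is a hub and every other line through $z$ vanishes on all its walls. So there is no second line of type (X) through $z$, and each $w_i$ is $z$ or $2z$. Now \eqref{slope} forces $t=1$ and $w_1=z$, whence $F=B(u_1,v_1)+G$.
\end{proof}

We assume henceforth that there is no line of type (X). Then every point that is not simple is a hub, and $t\ge2$ for every hub.

\begin{lemma}\label{two}
If some hub has $t=2$, then $F$ splits.
\end{lemma}

\begin{proof}
Here $F=B(u_1,v_1)+B(u_2,v_2)+R$, where the balanced sum $R=F_Z-\psi(w_1)-\psi(w_2)$ depends only on $\ell\cdot x$, with $\ell$ generating $Z\cap\Z^r$. Fix a value of $\ell\cdot x$ at which $w_1$ and $w_2$ are non-zero. The forms $u_1$ and $u_2$ still vary independently, so the two terms $B(u_i,v_i)$ take all four combinations of the values $\pm\half$. Hence $\osc F=2+\osc R$, and $R=0$.
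\end{proof}

\begin{lemma}\label{nonsimple}
A hub $Z$ that is not simple has $t=2$.
\end{lemma}

\begin{proof}
Each line through $Z$ gives an expression $F_Z=\psi(w_i)+\psi(\sigma_i)$.

Suppose first that $F_Z=\psi(w)+\psi(\sigma)$ is, up to order, the only expression of this kind, and that $t\ge3$. Say that $p$ of the $w_i$ equal $w$ and the other $q$ equal $\sigma$, where $p\ge2$. By \eqref{atmost}, $w=0$ on every wall of $Z$. A zero of $\sigma$ that is not a zero of $w$ would lie on a wall of $Z$. So all zeros of $\sigma$ are zeros of $w$, and $w=j\sigma$ for an integer $j\ne0$. Further $j\neq-1$, as $F_Z\neq0$. Now \eqref{slope} reads
$$
(p-1)j+(q-1)=0.
$$
If $q=0$ this gives $t=p=2$, and $q=1$ is impossible. If $q\ge2$ then by symmetry $\sigma$ is a multiple of $w$, so that $j=1$, and the equation again fails.

Suppose next that $F_Z$ has two different expressions. Apply Lemma \ref{ident} to their difference, and consider the expression containing the form with the largest slope in absolute value. Since $Z$ is not simple, it is $F_Z=\psi(ky)+\psi(-y)$ for some form $y$, with $k=3$ or $4$. By the same lemma, the only other expression is $\psi(y_1)+\psi(y_2)$, where $(y_1,y_2)$ is $(y+\frac13,y+\frac23)$ or $(y+\half,2y+\half)$ respectively. The zero sets of $y_1$ and $y_2$ partition the walls of $Z$, and $y$ is non-zero on all these walls. By \eqref{atmost}, the $w_i$ other than $ky$ consist either of the single form $-y$, or of a subset of $\{y_1,y_2\}$ without repetitions. By \eqref{slope} the total slope is $(k-1)\bar y$. So the $w_i$ are $\{ky,-y\}$ or $\{y_1,y_2\}$, and $t=2$.
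\end{proof}

\begin{lemma}\label{simplehub}
If a simple hub $z$ has $t\ge3$, then $F$ is $\Theta_2$ or $\Theta_3$.
\end{lemma}

\begin{proof}
The four cases in \eqref{four} contribute $1$, $2$, $\half$ and $-1$ times $\bar z$ to \eqref{slope}. As $t\ge3$, the last case must occur. By \eqref{atmost} it occurs only once, and the third case does not occur. It follows that $t=3$, and that we may number the lines so that
$$
u_1+v_1=u_2+v_2=-z,\qquad u_3+v_3=z+\half.
$$
In particular $F$ has seven points, all simple.

The points $u_3$ and $v_3$ are ends of $L_3$, so each is an end of exactly three lines. Consider the lines joining one of them to the vertices of the quadrangle $u_1,v_1,u_2,v_2$. There cannot be four distinct such lines, since they would all have type (O). If there are only two, then our point is a diagonal point of the quadrangle. Now $z$ is a diagonal point, and in characteristic zero the three diagonal points are not collinear. So for at least one of $u_3$ and $v_3$, say $u_3$, there are exactly three joining lines.

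Two of these have type (O), and after relabelling the third consists of $u_1$, $u_2$, $u_3$. We have already found three lines of which $u_3$ is an end. By Lemma \ref{wall}, $u_3$ is not an end of the line $u_1u_2u_3$, and this line vanishes on all the walls of $u_3$. Thus \eqref{four} gives $-u_1-u_2=u_3$ or $2u_3$. In the first case, substituting $a=u_1$, $b=u_2$, $c=z$ gives $F=\Theta_2$. In the second, put $a=-u_3$, $b=u_1+u_3$, $c=u_3-z$. Then
$$
(u_1,u_2,v_1,v_2,z,u_3,v_3)=(a+b,\ a-b,\ c-b,\ c+b,\ -a-c,\ -a,\ -c+\half),
$$
and $F=\Theta_3$.
\end{proof}

\subsection{Rank $3$, when there is no hub}
Now all the points are simple; let $m$ be their number. By Lemma \ref{wall}(ii) and \eqref{four}, a line of type (T) with ends $u$, $v$ and centre $z$ satisfies
\begin{equation}\label{T}
u+v+2z=0.
\end{equation}
Form a graph $\Gamma$ on the points by joining the two ends of each line of type (O) or (T). It has no loops or multiple edges, and every vertex has degree $3$. Hence $m$ is even and at least $4$.

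Suppose that the point $p$ lies on $\beta_p$ lines of type (B), is the centre of $\gamma_p$ lines of type (T), and is an end of $e_p$ lines of type (T). It then lies on $3-e_p$ lines of type (O), and counting the other points gives
\begin{equation}\label{count}
2\beta_p+2\gamma_p+e_p=m-4.
\end{equation}
So $e_p$ is $0$ or $2$, and the edges of type (T) form disjoint cycles in $\Gamma$. Let $\beta$ and $\tau$ be the numbers of lines of types (B) and (T). Then $\tau=0$ or $3\le\tau\le m$, and summing \eqref{count} gives
\begin{equation}\label{total}
3\beta+2\tau=m(m-4)/2.
\end{equation}

\smallskip
\noindent{\bf The case $m\ge10$.} Let $A$ be the adjacency matrix of $\Gamma$, with weight $1$ on edges of type (O) and weight $\half$ on edges of type (T). In the relation $s(F)=0$, group the points according to the lines through $p$. Using \eqref{T} and \eqref{count}, we find
$$
\sum_q A_{pq}\,\bar q=\Big(\beta_p+2\gamma_p+\frac{e_p}2-1\Big)\bar p=\Big(\frac m2-3+\gamma_p\Big)\bar p.
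$$
Thus $\lambda=m/2-3$ is an eigenvalue of $M=A-\operatorname{diag}(\gamma_p)$ with multiplicity at least $3$. On each connected component of $\Gamma$ its multiplicity is at least $2$, because distinct points have independent slopes. By the Perron--Frobenius theorem, the largest eigenvalue of $M$ on a component is simple, and so it exceeds $\lambda$. Since $A-M$ is positive semidefinite, $A$ has at least four eigenvalues that are $\ge\lambda$, and its largest eigenvalue $\rho$ satisfies $\lambda<\rho\le3$.

This leaves only $m=10$, with $\lambda=2$. The trace of $A$ is zero, so its six smallest eigenvalues have sum at most $-(\rho+6)$. Therefore
$$
\rho^2+12+\frac{(\rho+6)^2}6\le\operatorname{tr}A^2\le\sum_{p,q}A_{pq}\le10\rho.
$$
That is, $7\rho^2-48\rho+108\le0$, which holds for no real $\rho$.

\smallskip
\noindent{\bf The case $m=8$.} By \eqref{total}, $(\beta,\tau)$ is $(0,8)$ or $(2,5)$. In the first case \eqref{count} shows that every point is a centre. By \eqref{T}, this is impossible for a point whose slope has the greatest Euclidean length.

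In the second case the edges of type (T) form a pentagon. Let $\Lambda\cong\Z^3$ be the lattice generated by the eight slopes. By \eqref{T}, the five vertices of the pentagon have the same class in $\Lambda/2\Lambda$. Since $s(F)=0$, this class is the sum of the classes of the other three slopes, which must therefore be a basis of $\Lambda/2\Lambda$. The homomorphism $\Lambda\to\Z/2\Z$ that is $1$ on this basis is then $1$ on all eight slopes. So no three slopes add up to zero, contradicting $\beta=2$.

\smallskip
\noindent{\bf The case $m=6$.} Here $(\beta,\tau)$ is $(2,0)$ or $(0,3)$. In the first case each point lies on exactly one line of type (B), and $F$ splits. In the second, the edges of type (T) form a triangle $u_1,u_2,u_3$, and the other three points are the centres $z_1,z_2,z_3$, with $u_i+u_j+2z_k=0$ for $\{i,j,k\}=\{1,2,3\}$. The sum of all six forms is a constant, and it equals $u_1+z_2+z_3-z_1$. On a wall of $z_1$, Lemma \ref{wall}(ii) gives $u_1+z_2+z_3=0$, so the constant is zero. Hence $u_i=z_i-z_j-z_k$, and $F=\Theta_1$.

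\smallskip
\noindent{\bf The case $m=4$.} The sum of the four forms $u_1,\ldots,u_4$ is constant, and Lemma \ref{wall}(ii) again shows that it is zero. So $F=B(u_1,u_2)+B(u_3,u_4)$ splits.

\subsection{The three sums have oscillation at most $2$}
Clearly $\osc(B(u,v)+G)\le2$ when $\osc G\le1$, so it remains to treat the $\Theta_j$. For any $k$ forms we have $\sum\psi(u_i)\equiv k/2-\sum u_i\pmod1$, and it follows that each $\Theta_j$ takes integer values. Further, if $\sum u_i=0$ then $\sum\{u_i\}$ is almost everywhere an integer between $1$ and $k-1$, so that $|\sum\psi(u_i)|\le k/2-1$.

The terms of $2\Theta_j$ may be arranged in groups of forms with sum zero. For $2\Theta_1$, take $(a,\ a,\ b-a-c,\ c-a-b)$ and the two groups obtained from it by permuting $a,b,c$ cyclically. For $2\Theta_2$, take $(a,\ b,\ -a-b)$ and its two cyclic analogues, together with
$$
(-a-b,\ -a-c,\ -b-c,\ a+b+c+\half,\ a+b+c+\half).
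$$
For $2\Theta_3$, take
\begin{gather*}
(a+b,\ a-b,\ -a,\ -a),\qquad (c+b,\ c-b,\ -c+\half,\ -c+\half),\\
(a+b,\ c-b,\ -a-c),\qquad (a-b,\ c+b,\ -a-c).
\end{gather*}
In each case we obtain $|2\Theta_j|\le3$. As $\Theta_j$ is an integer,
\begin{equation}\label{bound}
|\Theta_j|\le1.
\end{equation}
This finishes the proof of Theorem \ref{thm2}.

\section{Completing the proof of Theorem \ref{thm1}}

\noindent Call a saw-tooth sum {\sl homogeneous} if it is written as $\sum\psi(m_i\cdot x)$, with no constant terms. We need three simple facts.

First, such a sum determines the vectors $m_i$, once opposite pairs have been deleted. Indeed, if no two $m_i$ are opposite, then a shortest $m_i$ in any given one dimensional subspace has a non-zero Fourier coefficient. The same remark shows that the rank is then the dimension of the span of the $m_i$.

Second, a bound $|\sum\psi(m_i\cdot x)|\le C$ that holds almost everywhere holds everywhere. This is because $\psi$ is the mean of its one sided limits, so the value at $x$ is the mean of the limits along two opposite generic directions.

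Third, $\psi(t+\half)=\psi(2t)+\psi(-t)$. So a sum of terms $\psi(u)$ whose forms have constant term $0$ or $\half$ may be made homogeneous, the constant $\half$ corresponding to the star in (F1)--(F11).

For a subspace $V$ of $\Q^n$, let $T_V$ be the image of its real span in $(\R/\Z)^n$. Each $\fa\in V\cap\Z^n$ gives a {\sl circle} $\{t\fa:t\in\R\}$ in $T_V$.

\begin{lemma}\label{dense}
Any subset $\mathcal A$ of $\Z^n$ is covered by finitely many subspaces $V$, for each of which the circles of the elements of $\mathcal A\cap V$ have dense union in $T_V$.
\end{lemma}

\begin{proof}
By induction on the dimension, it is enough to show that if $\mathcal A\subset V$ and the circles are not dense in $T_V$, then $\mathcal A$ lies in finitely many proper subspaces of $V$. Choose a smooth function $\phi$ on $T_V$ with mean $1$ that vanishes on all the circles. Choose a finite set $S$ of non-trivial characters such that the remaining non-trivial characters satisfy $\sum|\widehat\phi(\chi)|<1$. The mean of $\phi$ on a circle is the sum of $\widehat\phi(\chi)$ over the characters trivial on that circle. As this mean is zero, some $\chi\in S$ is trivial on the circle, which places $\fa$ in one of finitely many hyperplanes.
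\end{proof}

\subsection{Restricting to the eleven families}
By \cite[Theorem 1.2]{S1}, integral lists of height $2$ have bounded length. Fix a length $n$, and apply Lemma \ref{dense} to the set of all such lists, regarded as vectors in $\Z^n$. Let $V$ be one of the resulting subspaces, with $\dim V\ge3$, and consider the balanced sum $F(x)=\sum_{i=1}^n\psi(x_i)$ on $T_V$. No coordinate, and no sum of two coordinates, vanishes identically on $V$. So $F$ has rank $\dim V$. Since $F(t\fa)=\fa(t)$ and $F$ is locally constant on an open set of full measure, \eqref{landau} and the density of the circles give $|F|\le1$. Thus Section 3 applies. As $F$ is odd, so is each $F_P$, and therefore every simple point has constant term $0$ or $\half$.

Suppose that $F$ splits as $B(u,v)+G$. Then $B(u,v)$ may be made homogeneous, and hence so may $G$. Both are odd with oscillation at most $1$, so both are bounded by $\half$ everywhere. Let $\fa$ be one of our lists in $V$. Substituting $x=t\fa$ gives $\fa=\fb+\fc$, where $\fb$ and $\fc$ have sum zero and $|\fb(t)|,|\fc(t)|\le\half$. The heights of $\fb$ and $\fc$ are at most $1$ and add up to $2$. So both are integral lists of height $1$, and $\fa$ is reducible.

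Otherwise $F=\Theta_j(a,b,c)$. The forms $a$, $b$, $c$ are integer combinations of simple points, so their constant terms are $0$ or $\half$. The sums $\Theta_1$ and $\Theta_2$ are symmetric, and only the number of constants equal to $\half$ matters. For $\Theta_1$, the numbers $0$, $2$, $1$ give (F1), (F2), (F3). The number $3$ makes every entry starred, which gives lists of height $0$ and is excluded. For $\Theta_2$, the numbers $0$, $1$, $2$, $3$ give (F4)--(F7). Finally,
$$
\Theta_3(a,b,c)=\Theta_3(c+\half,\ b+\half,\ a+\half),
$$
so here we may assume that $b$ has constant term $0$. The constants $(0,0)$, $(0,\half)$, $(\half,0)$, $(\half,\half)$ for $(a,c)$ then give (F8)--(F11). By the first fact above, the coordinates on $V$ are the entries of the corresponding family. This proves the first assertion of the theorem.

\subsection{Integrality and irreducibility}
Each family is the homogeneous version of a translate of some $\Theta_j$. By \eqref{bound} and the second fact above, all its members satisfy $|\fa(t)|\le1$. So those of height $2$ are integral.

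Fix a family, and two lengths $n_1,n_2\le9$. Let $\mathcal A\subset\Z^{3+n_1+n_2}$ consist of the vectors $(a,b,c,\fb,\fc)$ in which $\fb$ and $\fc$ are integral lists of height $1$ with these lengths, and $\fb+\fc$ is the member of the family with parameters $(a,b,c)$. Apply Lemma \ref{dense}, and suppose that one of the subspaces $V$ projects onto the whole parameter space $\Q^3$. By density, we obtain on $T_V$ an identity $\Theta_j=G_1+G_2$, with $G_1$ and $G_2$ balanced and bounded by $\half$. By Lemma \ref{one}, each $G_i$ has at most three points. This is impossible for $\Theta_2$ and $\Theta_3$, which have seven points. For $\Theta_1$ it forces three of the six slopes to add up to zero, which is impossible because each of the six linear forms is odd at $a=b=c=1$. So the parameters of the reducible members lie on finitely many planes.

In each family the unstarred forms are even in number and pairwise non-proportional. Off the planes where they vanish, the height is minus the sum of their signs. It is even, non-constant, at most $2$ in absolute value, and changes sign with $(a,b,c)$. So it equals $2$ on a non-empty open cone, and each family contains $\gg X^3$ irreducible lists with entries in $[-X,X]$. Since we have seen that the irreducible lists lie on finitely many subspaces of dimension at most $3$, Corollary \ref{cor} follows.

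Lastly, if a family could be omitted, then it would agree with another after a linear change of parameters and a permutation of the entries. Now $\Theta_1$, $\Theta_2$, $\Theta_3$ have respectively $3$, $6$, $5$ lines with three points. The families coming from a given $\Theta_j$ have different lengths, apart from the pairs (F5), (F7) and (F10), (F11). In (F5), but not in (F7), three unstarred forms add up to zero. In (F11), but not in (F10), the two unstarred forms differ by a starred form. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm3}}

\noindent Let $\fa$ and $p_1,\ldots,p_6$ be as in the first assertion, and take $t$ with no $a_it$ an integer. Then $\sum\{a_it\}=3-\fa(t)$ is a positive integer. If it were $1$, then
$$
\sum\{a_it\}\,p_i=-\sum\lfloor a_it\rfloor\, p_i
$$
would be a lattice point in the interior of the convex hull of the $p_i$. Hence $\fa(t)\le1$. Since $\fa(t)$ is odd, \eqref{landau} holds.

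For the converse, apply Lemma \ref{dense} to the integral lists of height $2$ and length $6$. The subspaces of dimension $1$ contain finitely many lists with greatest common divisor $1$. Any other list $\fa$ lies in a subspace of dimension at least $2$, on whose real span $|\sum\psi(x_i)|\le1$ everywhere. Let $V$ be a two dimensional subspace of it containing $\fa$. The group $\Z^6/(V\cap\Z^6)$ is free of rank $4$, and the sum of the coordinates is well defined on it. We may therefore identify it with $\Z^4$ so that the unit vectors map to points $(1,p_i)$. These generate $\Z^4$, and their space of linear relations is $V$.

Suppose that $q$ is an interior lattice point of the convex hull of the $p_i$. Then
$$
(1,q)=\sum\lambda_i(1,p_i)=\sum k_i(1,p_i)
$$
with $0<\lambda_i<1$ and $k_i\in\Z$. The vector $x=(\lambda_i-k_i)$ lies in the real span of $V$, and $\sum\psi(x_i)=3-\sum\lambda_i=2$, which is a contradiction. So the convex hull is hollow, and after a change of coordinates it lies in one of the fourteen polyhedra.

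\section{Proof of Theorem \ref{thm4}}

\noindent For a list $[a_1,\ldots,a_K,-b_1,\ldots,-b_L]$, consider the function $\sum\lfloor a_ix\rfloor-\sum\lfloor b_jx\rfloor$. Let $g$ and $h$ be these functions for the lists
$$
[38,30,5,3,2,-27,-19,-15,-10,-6,-1],\qquad [24,9,6,4,-18,-12,-8,-3,-2].
$$
The function belonging to the ratio in Theorem \ref{thm4} is $f(x)=g(x)+h(4x)$. Away from its jumps $f(1-x)=2-f(x)$, so it suffices to prove that $0\le f\le2$ on $[0,\half)$.

The second list is one of Bober's sporadic examples. The function $h$ rises by $1$ at the reduced fractions with denominator $24$, and falls by $1$ at those with denominator $1$, $2$ or $18$. These two sets interlace, so $h$ takes the values $0$ and $1$. In particular,
\begin{equation}\label{h}
h=0\ \text{ on } [\tfrac1{18},\tfrac5{24}),\qquad h=1\ \text{ on } [\tfrac7{24},\tfrac7{18})\ \text{ and on } [\tfrac{19}{24},\tfrac{17}{18}).
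\end{equation}

The first list narrowly fails to be integral. The function $g$ falls by $1$ at the multiples of $1/27$. It rises by $1$ at the reduced fractions with denominator $30$ and at the odd multiples of $1/38$. There are thirteen rises in $[0,\half)$, at which the values of $27x$ are, to two decimal places,
$$
0.71,\ 0.90,\ 2.13,\ 3.55,\ 4.97,\ 6.30,\ 6.39,\ 7.82,\ 9.24,\ 9.90,\ 10.66,\ 11.70,\ 12.08.
$$
The $k$-th of these lies between $k-1$ and $k$, except when $k=2$, $6$ or $9$. So on $[0,\half)$ the function $g$ is $0$ or $1$, except that
$$
g=2\ \text{ on } [\tfrac1{30},\tfrac1{27}),\qquad g=-1\ \text{ on } [\tfrac29,\tfrac7{30})\ \text{ and on } [\tfrac13,\tfrac{13}{38}).
$$
On these three intervals $\{4x\}$ runs over $[\frac2{15},\frac4{27})$, $[\frac89,\frac{14}{15})$ and $[\frac13,\frac7{19})$. By \eqref{h}, the values of $h(4x)$ there are $0$, $1$ and $1$ respectively. Hence $0\le f\le2$ throughout, and the theorem follows.

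\end{document}
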